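\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\Ab{\mathbb{A}}
\def\bH{\mathbf{H}}
\def\fh{\mathfrak{h}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Non Bernoullicity of smooth Kalikow systems]
{An entropy proof of non Bernoullicity for smooth Kalikow systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dolgopyat, Dong, Kanigowski and N\'andori that an analytic diffeomorphism can fail to be Bernoulli while it
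\begin{itemize}
\item mixes at any prescribed polynomial rate;
\item is $K$;
\item satisfies the Central Limit Theorem.
\end{itemize}
Non Bernoullicity is obtained by comparing two entropies along one explicit set of times. The argument uses neither Ornstein theory nor mixing in the fiber, and it applies to all partially hyperbolic affine abelian actions on compact homogeneous spaces.
\end{abstract}

\maketitle
\tableofcontents

\part{Results}

\section{Chaotic systems which are not Bernoulli}

Uniformly hyperbolic systems imitate independent trials in several ways at once. Their correlations decay, their ergodic sums are asymptotically Gaussian, and they are isomorphic to Bernoulli shifts. It is natural to ask whether the first two features force the third. Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN} showed that they do not, even when the decay is a high power of time. The purpose of this paper is to give a much simpler proof of their result.

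Let $F$ be a diffeomorphism of a compact manifold preserving a smooth probability measure $\zeta$. We write $A_N=\sum_{n=0}^{N-1}A\circ F^n$.

\begin{definition}
$F$ is \emph{mixing at rate $n^{-m}$} if, for all $C^1$ functions $A,B$ of zero mean,
$$|\zeta(A\cdot B\circ F^n)|\le Cn^{-m}\|A\|_{C^1}\|B\|_{C^1}.$$
It satisfies the \emph{classical CLT} if, for every such $A$, the sums $A_N/\sqrt N$ converge in law to a centered normal variable, and the limiting variance is positive for some smooth $A$.
\end{definition}

As usual, \emph{Bernoulli} means isomorphic to a Bernoulli shift, and $K$ means that every nontrivial factor has positive entropy.

\begin{theorem}[{\cite[Theorem 1.3]{DDKN}}]\label{ThMain}
Given $m\in\N$, there is a volume preserving analytic diffeomorphism which is $K$, is mixing at rate $n^{-m}$, satisfies the classical CLT, and is not Bernoulli.
\end{theorem}

The hard part is the last assertion. It comes from a general theorem on skew products, which we state in Section \ref{ScTT} and also prove in full. The other three assertions are derived from a single estimate in Section \ref{ScStat}. Theorem numbers in \cite{DDKN} refer to the version of June 2020. That paper also constructs zero entropy, non mixing and non $K$ systems with the CLT. Those are separate results and are not discussed here.

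\section{Non Bernoullicity of $T,T^{-1}$ transformations}\label{ScTT}

\subsection{Affine actions in the fiber}
Let $\bH$ be a connected Lie group with Lie algebra $\fh$, let $\Gamma$ be a cocompact lattice, and let $\nu$ be the Haar probability measure on $Y=\bH/\Gamma$. An \emph{affine map} of $Y$ has the form $h\Gamma\mapsto g\Psi(h)\Gamma$, where $g\in\bH$ and $\Psi$ is an automorphism of $\bH$ with $\Psi(\Gamma)=\Gamma$. Let $G$ be a smooth action of $\Ab=\Z^d$ or $\R^d$ by affine maps. It preserves $\nu$, and its derivative is a linear representation $L$ of $\Ab$ on $\fh$ such that
\begin{equation}\label{Affine}
G_v(\exp(W)y)=\exp(L_vW)\,G_vy,\qquad v\in\Ab,\ W\in\fh,\ y\in Y.
\end{equation}
If $w\in\fh\otimes\mathbb C$ is a common eigenvector, $L_vw=\lambda(v)w$, then $\chi=\log|\lambda|$ is linear and is called a \emph{Lyapunov functional}. The action is \emph{partially hyperbolic} if some $L_v$ has an eigenvalue off the unit circle. Since the maps $L_v$ commute, this means that there is a nonzero Lyapunov functional.

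Given an automorphism $f$ of a probability space $(X,\mu)$ and a cocycle $\tau:X\to\Ab$, the associated \emph{generalized $T,T^{-1}$ transformation}, or \emph{Kalikow system}, is
$$F(x,y)=(fx,G_{\tau(x)}y),\qquad \zeta=\mu\times\nu.$$
Thus $F^n(x,y)=(f^nx,G_{\tau_n(x)}y)$, where $\tau_n=\sum_{j=0}^{n-1}\tau\circ f^j$.

\begin{theorem}\label{ThHyp}
Let $f$ be a topologically mixing hyperbolic basic set or subshift of finite type, and let $\mu$ be a Gibbs measure with H\"older potential. Let $\tau$ be a H\"older cocycle of zero mean which is not homologous to a cocycle with values in a proper subgroup of $\Ab$. If $G$ is a partially hyperbolic affine action, then $F$ is not Bernoulli.
\end{theorem}

This contains \cite[Theorem 4.1]{DDKN}, where $G$ is either a hyperbolic action on a nilmanifold, or an action on an irreducible semisimple quotient which is the identity in the center direction. We need no condition on the center or on the lattice. The symbolic version \cite[Theorem 4.4]{DDKN} is covered as well, because a transitive subshift which is not mixing gives $F$ a nontrivial finite factor.

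Hyperbolicity of the base is used only to check the hypothesis of the next statement.

\begin{theorem}\label{ThGen}
Let $f$ be ergodic, $\tau$ be bounded with zero mean, and $G$ be an affine action. Suppose that for some Lyapunov functional $\chi$ and some constant $C$,
\begin{equation}\label{AC}
\mu\big(|\chi(\tau_n)|\le R\big)\le \frac{CR}{\sqrt n}\qquad\text{for all } n,R\ge1.
\end{equation}
Then $F$ is not Bernoulli.
\end{theorem}

\subsection{Previous results}
Kalikow \cite{Kal} proved that simple random walk in an independent scenery is not Bernoulli. His method was extended to smooth skew products by Rudolph \cite{Rud} and to planar walks by den Hollander and Steif \cite{dHS}. Other smooth $K$ non Bernoulli maps were found in \cite{Kat,KRHV}. The papers \cite{Kal,Rud} also exclude the loosely Bernoulli property, which neither \cite{DDKN} nor the present paper does. Zero drift is essential: with nonzero drift, Weyl chamber flows over an Anosov base give Bernoulli systems \cite{DQ}.

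The proof in \cite{DDKN} follows Kalikow in refuting the very weak Bernoulli property. It identifies the atoms of the past partition, constructs good sets of base points by induction on scales, and runs a recursion for the measures of Hamming--Bowen neighborhoods, driven by exponential mixing of $G$. None of these steps appears below. We use instead an elementary entropy inequality for Bernoulli shifts, Proposition \ref{PrBern}. It holds uniformly over all finite sets of times, so we may choose the times in advance and never have to match two orbits. We have not found this criterion in the literature.

Several ingredients are borrowed. The binary hierarchy of time scales is Kalikow's. Discrete Cantor sets of times are used by Austin \cite{Aus}, who also introduced a robust form of the information shared by consecutive blocks as an invariant of these systems. Entropy along sparse sets of times goes back to Kushnirenko \cite{Kus}, and was used for $K$ systems by Rudolph and Weiss \cite{RW}. For the $K$ property and the mixing rate, \cite{DDKN} relies on \cite{Gui} and \cite{DDKN2}, where the CLT is also proved. We reprove what is needed using Gordin's martingale method \cite{Gor}.

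\part{Kalikow systems with affine fibers}

\section{The main reduction. Proof of Theorem \ref{ThGen}}\label{ScRed}

For a finite partition $\xi$ and a finite set $S\subset\Z$ put $\xi^S=\bigvee_{t\in S}F^{-t}\xi$. We denote by $H(\xi)$ the Shannon entropy and by $h(F,\xi)$ the entropy rate.

\begin{proposition}\label{PrBern}
Let $F$ be any Bernoulli automorphism, $\xi$ a finite partition and $\eps>0$. There is $\ell_0$ such that for every finite $S\subset\Z$ and every $\ell>\diam S+\ell_0$,
$$H(\xi^S)-h(F^\ell,\xi^S)\le\eps|S|.$$
\end{proposition}

We now choose $\xi$, $S$ and $\ell$ which violate this inequality.

\emph{The metric.} Let $w$ be an eigenvector giving the functional $\chi$ in \eqref{AC}. On the line or plane spanned by $\operatorname{Re}w$ and $\operatorname{Im}w$, the maps $L_v$ are similarities of ratio $e^{\chi(v)}$ for a suitable Euclidean norm. Extend this norm to $\fh$ and fix a Riemannian metric on $Y$. The maps $W\mapsto\exp(W)y$ are bi-Lipschitz near $0$, uniformly in $y$ by compactness. After rescaling the norm and the metric, we therefore have a vector $V\in\fh$ with
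\begin{equation}\label{Metric}
|L_vV|=e^{\chi(v)}\ \text{ for all }v,\qquad\text{and}\qquad \dist(\exp(W)y,y)\ge|W|\ \text{ for }|W|\le1.
\end{equation}

\emph{The partition.} There is $\kappa\ge1$ such that for each $r\in(0,1)$, the space $Y$ has a finite partition $\cQ$ into sets of diameter at most $r$, with every closed ball of radius $r$ meeting at most $\kappa$ atoms. (Take the Voronoi cells of a maximal $r/2$-separated set and compare volumes.) Note that \eqref{AC} forces $\chi\ne0$. Fix $r$, the partition $\cQ$, and $a\in\Ab$ so that
\begin{equation}\label{ChoiceR}
\log\frac1{2r}=2\log\kappa+2,\qquad \chi(a)\ge\log\frac1r .
\end{equation}
For $M\in\N$ let
$$\xi=\bigvee_{j=0}^{M-1}G_{ja}^{-1}\cQ,$$
viewed as a partition of $X\times Y$. The atom of $\xi^S$ containing $(x,y)$ records the $\cQ$-atoms of the points $G_{\tau_t(x)+ja}\,y$ for $t\in S$ and $0\le j<M$.

\emph{The times.} For $k\in\N$ let
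$$S=\Big\{M^3\sum_{i=0}^{k-1}e_i10^i:\ e_i\in\{0,1\}\Big\},\qquad \ell=M^310^k .$$
The set $S$ is sparse enough that each of its times typically reveals new information about $y$, of order $M$. Yet most of its gaps are short, so that following $\tau_t$ along $S$ costs only $O(\log M)$ per time. The next two propositions make this precise.

\begin{proposition}\label{PrLow}
If $M$ is large enough, then for all $k$,
$$H(\xi^S)\ge(M\log\kappa+M)\,|S|.$$
\end{proposition}

\begin{proposition}\label{PrUp}
There is a constant $C_0$ such that for all $M$ and $k$,
$$h(F^\ell,\xi^S)\le(M\log\kappa+3d\log M+C_0)\,|S|.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThGen}]
Fix $M$ so large that Proposition \ref{PrLow} applies and $M-3d\log M-C_0\ge2$. This fixes $\xi$, and for every $k$ we get $H(\xi^S)-h(F^\ell,\xi^S)\ge2|S|$. Since $\ell-\diam S\to\infty$ as $k\to\infty$, the conclusion of Proposition \ref{PrBern} fails for $\eps=1$.
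\end{proof}

\section{Sampling a Bernoulli shift. Proof of Proposition \ref{PrBern}}

Let $\rho(\alpha,\beta)=H(\alpha|\beta)+H(\beta|\alpha)$ be the Rokhlin metric. The functions $H(\cdot)$ and $h(F^\ell,\cdot)$ are $1$-Lipschitz for $\rho$ (see \cite[Chapter 4]{Wal}), and $\rho(\alpha^S,\beta^S)\le|S|\rho(\alpha,\beta)$ by subadditivity.

Identify $F$ with the shift on a sequence of independent variables. Choose a finite partition $\eta$ which depends only on the coordinates in some interval $[-n,n]$ and satisfies $\rho(\xi,\eta)\le\eps/2$. If $\ell>\diam S+2n$, the partitions $F^{-j\ell}\eta^S$, $j\in\Z$, depend on disjoint sets of coordinates. They are thus independent, and $h(F^\ell,\eta^S)=H(\eta^S)$. Hence
$$H(\xi^S)-h(F^\ell,\xi^S)\le2\rho(\xi^S,\eta^S)\le\eps|S|,$$
and we can take $\ell_0=2n$. \qed

\section{Consequence of expansion. Proof of Proposition \ref{PrLow}}

The following lemma says that elements of $\Ab$ with well separated values of $\chi$ read different digits of $y$ in the direction $V$.

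\begin{lemma}\label{LmDigits}
Let $v_1,\dots,v_J\in\Ab$ satisfy $\chi(v_{i+1})-\chi(v_i)\ge\log(1/r)$. For any $Q_1,\dots,Q_J\in\cQ$, the set $B=\bigcap_iG_{v_i}^{-1}Q_i$ has measure $\nu(B)\le(2r)^J$.
\end{lemma}

\begin{proof}
Put $\delta_i=e^{-\chi(v_i)}$ and $\delta_{J+1}=r\delta_J$, so that $\delta_{i+1}\le r\delta_i$ for $1\le i\le J$. For $y\in Y$ let
$$E_y=\{s\in[0,\delta_1]:\exp(sV)y\in B\}.$$
Suppose that $s,s'\in E_y$ and $|s-s'|\le\delta_i$. The images of $\exp(sV)y$ and $\exp(s'V)y$ under $G_{v_i}$ both lie in $Q_i$. By \eqref{Affine} they differ by the translation $\exp((s-s')L_{v_i}V)$, so by \eqref{Metric} they are at least $|s-s'|/\delta_i$ apart. Therefore $|s-s'|\le r\delta_i$.

It follows that the part of $E_y$ in any interval of length $\delta_i$ is covered by at most $\lceil r\delta_i/\delta_{i+1}\rceil\le2r\delta_i/\delta_{i+1}$ intervals of length $\delta_{i+1}$. Applying this for $i=1,\dots,J$, we cover $E_y$ by at most $(2r)^J\delta_1/\delta_{J+1}$ intervals of length $\delta_{J+1}$. Thus $\operatorname{Leb}(E_y)\le(2r)^J\delta_1$. On the other hand, $\int\operatorname{Leb}(E_y)\,d\nu(y)=\delta_1\nu(B)$, because $\nu$ is invariant under translations.
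\end{proof}

\begin{proof}[Proof of Proposition \ref{PrLow}]
Call $t\in S$ \emph{isolated} for $x$ if
$$|\chi(\tau_t(x))-\chi(\tau_{t'}(x))|\ge M\chi(a)\qquad\text{for all }t'\in S\setminus\{t\}.$$
Given $t$, there are $2^i$ elements $t'\in S$ whose highest digit different from that of $t$ is $e_i$, and each has $|t-t'|\ge M^310^i/2$. By \eqref{AC} and the invariance of $\mu$,
$$\mu(t\text{ is not isolated})\le\sum_{i\ge0}2^i\,\frac{CM\chi(a)}{\sqrt{M^310^i/2}}=O(M^{-1/2}),$$
uniformly in $k$ and $t$. So for large $M$ the number $n(x)$ of isolated times has mean at least $|S|/2$.

Consider the $Mn(x)$ vectors $\tau_t(x)+ja$ with $t$ isolated and $0\le j<M$. Their values under $\chi$ differ pairwise by at least $\chi(a)\ge\log(1/r)$. By Lemma \ref{LmDigits}, every atom of $\xi^S$ meets the fiber over $x$ in a set of $\nu$-measure at most $(2r)^{Mn(x)}$. Conditioning on $x$ can only decrease entropy, so by \eqref{ChoiceR}
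\[
H(\xi^S)\ge\int Mn(x)\log\frac1{2r}\,d\mu(x)\ge M(\log\kappa+1)|S|.\qedhere
\]
\end{proof}

\section{Consequence of zero drift. Proof of Proposition \ref{PrUp}}

Fix $M$ and $k$, and let $S_N=S+\{0,\ell,\dots,(N-1)\ell\}$. Then
$$h(F^\ell,\xi^S)=\lim_{N\to\infty}\frac1NH(\xi^{S_N}).$$
We count the atoms of $\xi^{S_N}$ by recording first the approximate path of the cocycle, and then the approximate position of $y$. We use the maximum norm on $\R^d$.

\emph{The path.} Choose $q\in\N$ so that $G_u$ moves points by at most $r/2$ whenever $u\in\Ab$ and $\|u\|<1/q$. (For $\Ab=\Z^d$ take $q=1$.) Round each coordinate to get $p_t=q^{-1}\lfloor q\tau_t\rfloor\in\Ab$. For $g\ge1$, the increment $p_{t+g}-p_t$ takes at most $(Dg)^d$ values, where $D=2q\sup\|\tau\|+3$ does not depend on $M$ or $k$.

There are $2^k$ gaps between consecutive elements of $S\cup\{\ell\}$. For each $0\le i<k$, the $2^{k-1-i}$ gaps across which $e_i$ changes from $0$ to $1$ are at most $M^310^i$. The last gap is at most $M^310^k$. Since
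$$k+\sum_{i=0}^{k-1}i\,2^{k-1-i}=2^k-1,$$
the product of all the gaps is at most $(10M^3)^{|S|}$. As $p_0=0$, the sequence $(p_t)_{t\in S_N}$ takes at most $(10DM^3)^{dN|S|}$ values.

\emph{The initial point.} Let $\eps>0$ and
$$X_N=\{x:\|\tau_t(x)\|\le\eps N\text{ for all }0\le t\le N\ell\}.$$
Since $\tau$ has zero mean, the ergodic theorem gives $\mu(X_N)\to1$. The map $G_v$ is $e^{c(\|v\|+1)}$-Lipschitz for a constant $c$. Hence there is a net $Y_N\subset Y$, with
$$\log|Y_N|\le c\eps N\dim Y+O(1)\qquad\text{as }N\to\infty,$$
such that each $y\in Y$ has a companion $y'\in Y_N$ with $\dist(G_vy,G_vy')\le r/2$ whenever $\|v\|\le\eps N+M\|a\|$.

\emph{The count.} For $x\in X_N$, $t\in S_N$ and $0\le j<M$ we obtain
$$\dist\big(G_{\tau_t(x)+ja}\,y,\ G_{p_t(x)+ja}\,y'\big)\le r.$$
So once $y'$ and $(p_t)_{t\in S_N}$ are known, each of the $MN|S|$ points $G_{\tau_t(x)+ja}\,y$ lies in one of at most $\kappa$ known atoms of $\cQ$. Consequently $X_N\times Y$ meets at most
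$$|Y_N|\,(10DM^3)^{dN|S|}\,\kappa^{MN|S|}$$
atoms of $\xi^{S_N}$. The entropy $H(\xi^{S_N})$ exceeds the logarithm of this number by at most
$$\log2+(1-\mu(X_N))\,MN|S|\log|\cQ|=o(N).$$
Dividing by $N$, and letting $N\to\infty$ and then $\eps\to0$, we get the proposition with $C_0=d\log(10D)$. \qed

\begin{remark}
The same times work for Kalikow's original example, with $\xi$ recording the colors of $M$ consecutive sites starting at the walker. Isolated times give disjoint windows, so $H(\xi^S)\ge\frac12M|S|\log2$ for large $M$. The walker sees $o(N)$ sites in $N$ periods, so $h(F^\ell,\xi^S)\le|S|\log(30M^3)$. By Proposition \ref{PrBern}, the process is not Bernoulli.
\end{remark}

\part{Hyperbolic base}

\section{Ergodic sums over hyperbolic maps. Proof of Theorem \ref{ThHyp}}

We use two classical reductions \cite{Bow}. A Markov partition gives a finite-to-one H\"older coding of a mixing basic set by a mixing subshift of finite type, and this coding is an isomorphism for Gibbs measures. On the subshift, Sinai's lemma writes any H\"older function as $\psi+u\circ f-u$, where $\psi$ and $u$ are H\"older and $\psi$ depends only on the nonnegative coordinates.

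\begin{lemma}\label{LmAC}
Let $(X,\mu,f)$ be as in Theorem \ref{ThHyp}. Let $\varphi:X\to\R$ be H\"older, with zero mean and with nonzero sum along some periodic orbit. Then $\mu(\varphi_n\in I)\le C|I|/\sqrt n$ for every interval $I$ of length $|I|\ge1$.
\end{lemma}

\begin{proof}
The reductions above change $\varphi_n$ by a bounded amount, so we may work on a one-sided subshift. Since $\varphi$ is not a continuous coboundary, its asymptotic variance $\sigma^2$ is positive \cite[Chapter 4]{PP}. The Berry--Esseen theorem for Gibbs measures (\cite{CP}, \cite[Chapter 4]{PP}) states that the distribution function of $\varphi_n/(\sigma\sqrt n)$ is then uniformly within $O(n^{-1/2})$ of the standard normal one. The lemma follows because the normal density is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThHyp}]
Let $\chi\ne0$ be a Lyapunov functional. By Theorem \ref{ThGen} and Lemma \ref{LmAC}, it is enough to find a periodic orbit along which $\chi\circ\tau$ has nonzero sum. Suppose there is none.

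The group $\Ab/\ker\chi$ is a line or a free abelian group, so $\Ab=\ker\chi\oplus\Ab'$ for a closed subgroup $\Ab'$ on which $\chi$ is injective. The $\Ab'$-component of $\tau$ has zero sum along every periodic orbit. By the Liv\v sic theorem it equals $u\circ f-u$ for a H\"older function $u:X\to\R^d$. Normalized to vanish at a point with dense orbit, $u$ takes values in $\Ab'$. Thus $\tau$ is homologous to a cocycle with values in the proper subgroup $\ker\chi$, contrary to our assumption.
\end{proof}

\section{Statistical properties. Proof of Theorem \ref{ThMain}}\label{ScStat}

\subsection{The example}
Let $d=4m+1$. On $\T^2$ with Lebesgue measure take
$$f_0=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \varphi(s_1,s_2)=\cos2\pi s_1 .$$
Let $f=f_0\times\dots\times f_0$ act on $X=(\T^2)^d$, and put $\tau(x)=(\varphi(x^1),\dots,\varphi(x^d))$. Let $Y=SL_{d+1}(\R)/\Gamma$ with $\Gamma$ a cocompact lattice, and let $G_v$ be the left translation by
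$$\operatorname{diag}(e^{v_1},\dots,e^{v_d},e^{-v_1-\dots-v_d}).$$
Then $F$ is analytic and preserves volume.

The function $\varphi$ has zero mean and equals $1$ at the fixed point $0$, so Lemma \ref{LmAC} applies to it. Conditioning on $x^2$, we obtain \eqref{AC} for the Lyapunov functional $\chi(v)=v_1-v_2$. By Theorem \ref{ThGen}, $F$ is not Bernoulli.

For the remaining properties we use the exponential mixing of Weyl chamber flows: there are $C,c>0$ such that
\begin{equation}\label{EM}
|\nu(B\cdot B'\circ G_v)-\nu(B)\nu(B')|\le C\|B\|_{C^1}\|B'\|_{C^1}\,e^{-c(|v_1|+\dots+|v_d|)}.
\end{equation}
See \cite[\S3]{KS} for smooth functions. The $C^1$ case follows by mollification, with a smaller $c$.

\subsection{A filtration}
Markov partitions identify $x$ with a tuple $\omega=(\omega^1,\dots,\omega^d)$ of independent copies of a stationary mixing finite Markov chain. Write $\varphi=\psi+u\circ f_0-u$ as in Sinai's lemma, and let $U(\omega)=(u(\omega^1),\dots,u(\omega^d))$. Conjugating by $(\omega,y)\mapsto(\omega,G_{U(\omega)}y)$, we may replace $\varphi$ by $\psi$ in the definition of $\tau$. Thus $\tau$ now depends only on $\omega_{\ge0}=(\omega_j)_{j\ge0}$. An observable of $C^1$ norm at most $1$ becomes a function $A$ such that, for fixed $C$ and $\theta<1$,
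\begin{equation}\label{Reg}
\|A(\omega,\cdot)\|_{C^1}\le C,\qquad |A(\omega,y)-A(\omega',y)|\le C\theta^n\ \text{ if }\omega_j=\omega'_j\text{ for }|j|\le n.
\end{equation}

Let $\cF_0$ be the $\sigma$-algebra generated by $\omega_{\ge0}$ and $y$, and let $\cF_n=F^{-n}\cF_0$ for $n\in\Z$. This sequence is decreasing. For $n\ge0$, the algebra $\cF_n$ is generated by $\omega_{\ge n}$ and $G_{\tau_n(\omega)}y$, while $\cF_{-n}$ is generated by $\omega_{\ge-n}$ and $y$.

\begin{lemma}\label{LmFiltr}
If $A$ satisfies \eqref{Reg} and $\zeta(A)=0$, then for $n\ge1$
$$\|A-\E(A|\cF_{-n})\|_2=O(\theta^n),\qquad \|\E(A|\cF_n)\|_2=O(n^{-d/4}),$$
uniformly in $A$.
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{Reg}. For the second, let $\omega,\omega'$ be two copies of the base point which share their coordinates $j\ge n$ and are conditionally independent given them. Put $\bar A(\omega)=\int A(\omega,y)\,d\nu(y)$. The point $z=G_{\tau_n(\omega)}y$ has law $\nu$ and is independent of $\omega$. Hence, by \eqref{EM},
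\begin{align*}
\|\E(A|\cF_n)\|_2^2&=\E\int A(\omega,G_{-\tau_n(\omega)}z)\,A(\omega',G_{-\tau_n(\omega')}z)\,d\nu(z)\\
&\le\|\E(\bar A|\omega_{\ge n})\|_2^2+C\,\E\prod_{i=1}^de^{-c|\psi_n(\omega^i)-\psi_n(\omega'^i)|}.
\end{align*}
The first term is exponentially small. Indeed, $\bar A$ is within $O(\theta^{n/2})$ of a zero mean function of the coordinates $|j|\le n/2$, and the chain mixes exponentially.

In the second term the $d$ factors are independent. By the Markov property, the conditional probability of a word $(\omega'^i_0,\dots,\omega'^i_{n-1})$ given $\omega$ is at most a constant times its unconditional probability. This word determines $\psi_n(\omega'^i)$ up to a bounded error, and $\psi_n-\varphi_n$ is bounded. So by Lemma \ref{LmAC}, given $\omega$, the sum $\psi_n(\omega'^i)$ falls in any unit interval with probability $O(n^{-1/2})$. Summing over unit intervals, each factor has expectation $O(n^{-1/2})$, and the second term is $O(n^{-d/2})$.
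\end{proof}

\subsection{End of the proof}
\emph{The $K$ property.} Multiples of the functions satisfying \eqref{Reg} are dense in $L^2$. By Lemma \ref{LmFiltr}, $\bigcap_n\cF_n$ is trivial and $\bigvee_n\cF_n$ is the whole $\sigma$-algebra. By the Rokhlin--Sinai theorem \cite{RS}, a system with such a filtration has no nontrivial factor of zero entropy.

\emph{Mixing.} Let $A,B$ have zero mean and satisfy \eqref{Reg}, and let $j=\lfloor n/2\rfloor$. The function $B\circ F^n$ is within $O(\theta^j)$ in $L^2$ of $\E(B|\cF_{-j})\circ F^n$, which is $\cF_{n-j}$-measurable. Therefore
$$|\zeta(A\cdot B\circ F^n)|\le C\theta^j+C\|\E(A|\cF_{n-j})\|_2=O(n^{-d/4}),$$
and $d/4>m$.

\emph{The CLT.} Gordin's theorem (\cite{Gor}, \cite[Chapter 5]{HH}) states the following. If $F$ is ergodic, $\cF_n=F^{-n}\cF_0$ is decreasing, and $A\in L^2$ has zero mean and satisfies
$$\sum_{n\ge1}\big(\|\E(A|\cF_n)\|_2+\|A-\E(A|\cF_{-n})\|_2\big)<\infty,$$
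then $A_N/\sqrt N$ converges in law to a centered normal variable with variance $\lim\|A_N\|_2^2/N$. The series converges by Lemma \ref{LmFiltr}, since $d\ge5$. Finally, for $A(x,y)=\varphi(x^1)$ the functions $A\circ F^n$ are cosines with distinct frequencies, so the variance is $1/2$. This proves Theorem \ref{ThMain}. \qed

\end{document}
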